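\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Integrable systems of the intermediate long wave type:\\ any number of components and any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $2+1$ dimensional integrable systems with the intermediate long wave nonlocality for any number of components and any finite order. Earlier classifications covered scalar equations of order at most three and two-component systems of order two. Up to point and Miura transformations, every non-degenerate integrable system is a chain of copies of one of four scalar equations, related to the KP, modified KP, BKP and CKP hierarchies. We also prove that the $2+1$ dimensional waterbag system has an integrable deformation of this type, of finite or infinite order, precisely when its vorticities agree up to sign.
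\end{abstract}

\section{Introduction}

Let $T$ be the shift $x\to x+\epsilon$ and let $\triangle=(T-1)/\epsilon$. The relation
\begin{equation}\label{nonloc}
\triangle w=\frac{T+1}{2}u_y
\end{equation}
is called the nonlocality of intermediate long wave (ILW) type. Together with $u_t=uu_y+w_y$ it gives the differential-difference KP equation \cite{Date}. Ferapontov, Novikov and Roustemoglou found all scalar equations of low order with this nonlocality.

\begin{The}\label{th1}{\rm\cite{FNR}}
The non-degenerate integrable equations $u_t=K(u,w)$ of order at most three with nonlocality (\ref{nonloc}) are, up to elementary changes of variables,
$$
\begin{array}{ll}
{\rm I.}\ \ K=uu_y+w_y, & {\rm III.}\ \ K=u^2u_y+(uw)_y+\frac{\epsilon^2}{12}u_{yyy},\\[2mm]
{\rm II.}\ \ K=(w+\alpha e^u)u_y+w_y,\qquad & {\rm IV.}\ \ K=u^2u_y+(uw)_y+\frac{\epsilon^2}{12}\big(u_{yy}-\frac34\frac{u_y^2}{u}\big)_y.
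\end{array}
$$
\end{The}

Their Lax pairs \cite{FNR} express the equation $u_t=K$ as
\begin{equation}\label{LH}
\epsilon L_t=H(w+\tfrac{\epsilon}{2}u_y)\,L-L\,H(w-\tfrac{\epsilon}{2}u_y).
\end{equation}
The operators are listed below, with $\partial=\epsilon\partial_y$. The last three columns fix notation for later use.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|l|c|c|}\hline
Case & $L(u)$ & $H(W)$ & $F(p)$ & $G_a(p)$ & $a$\\ \hline
I & $\partial-u$ & $\frac12\partial^2+W$ & $\frac12p^2+W$ & $p-a$ & $u$\\ \hline
II & $e^{-u}\partial-\alpha$ & $\frac12\partial^2+W\partial$ & $\frac12p^2+Wp$ & $p-a$ & $\alpha e^u$\\ \hline
III & $(\partial+2u)^{-1}(\partial-2u)$ & $\frac1{12}\partial^3+W\partial$ & $\frac1{12}p^3+Wp$ & $\frac{p-a}{p+a}$ & $2u$\\ \hline
IV & $u^{1/2}(\partial+2u)^{-1}(\partial-2u)u^{-1/2}$ & $\frac1{12}\partial^3+W\partial+\frac{\epsilon}{2}W_y$ & $\frac1{12}p^3+Wp$ & $\frac{p-a}{p+a}$ & $2u$\\ \hline
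\end{tabular}
\end{center}

Gormley, Ferapontov, Novikov and Pavlov \cite{GFNP} treated two-component systems of order two and obtained six of them. They also deformed the $2+1$ dimensional waterbag system
\begin{equation}\label{wb}
u^i_t=u^iu^i_y+w_y,\qquad w_x=\sum_{j=1}^N\frac{u^j_y}{\omega_j}
\end{equation}
for $\omega_j=\pm1$, and suggested that the result is a `master system' for the multi-component classification. They asked for the classification of higher-order systems, and whether (\ref{wb}) can be deformed for other rational $\omega_j$; in one such case they found an obstruction. We know of no classification with three or more components, or with two components beyond order two.

\subsection{Summary of the main results}

We consider all systems
\begin{equation}\label{sys}
u_t=A(u,w)u_y+b(u,w)w_y+\epsilon(\dots)+\epsilon^2(\dots)+\dots,\qquad \triangle w=\frac{T+1}{2}h(u)_y,
\end{equation}
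where $u=(u^1,\dots,u^N)$. The term at $\epsilon^m$ is a homogeneous differential polynomial of degree $m+1$ in the $y$-derivatives of $u,w$, with coefficients analytic in $u,w$. The system has \emph{finite order} if the series terminates. The class studied in \cite{GFNP} has $N=2$ and stops at the first power of $\epsilon$. We work over $\CC$, near a generic point $(u,w)$. Put
$$
X(\lambda)=\partial_w+\big((\lambda-A)^{-1}b\big)\cdot\partial_u,\qquad \mu(\lambda)=X(\lambda)h .
$$
We impose the usual \emph{non-degeneracy} conditions \cite{FMN,FNR}. First, the dispersion relation of the dispersionless limit is irreducible, that is, the rational function $\mu(\lambda)$ has degree $N$. Second, this limit is not totally linearly degenerate, that is, $X(\lambda)\mu(\lambda)\not\equiv0$.

In \cite{FM,FMN} a system is called integrable if it \emph{inherits hydrodynamic reductions}. This means the following. For every $n$, the dispersionless limit has $n$-phase reductions \cite{FK}
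$$
(u,w)=(u,w)(R^1,\dots,R^n),\qquad R^i_t=\lambda^i(R)R^i_y,\qquad R^i_x=\mu^i(R)R^i_y,
$$
with $\partial w/\partial R^i\neq0$ and with prescribed generic values of $u,w,\lambda^i$ at a base point. Moreover, these formulae can be corrected by series in $\epsilon$, with homogeneous differential polynomials in the $y$-derivatives of $R$ as coefficients, so that the two flows commute and (\ref{sys}) holds.

We use only one consequence of this property: the small-amplitude multi-wave solutions have no resonant denominators. We call such systems \emph{regular}; the precise definition is in Section \ref{waves}.

Two systems are \emph{equivalent} if they are related by point transformations of $u$, rescalings, translations of $w$, Galilean transformations and Miura transformations. A Miura transformation is a formal series $(u,w)\to(u,w)+\epsilon(\dots)+\dots$ whose term at $\epsilon^m$ has degree $m$ in $y$-derivatives.

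\begin{The}\label{th2}
A non-degenerate system (\ref{sys}) that inherits hydrodynamic reductions is regular. A non-degenerate system (\ref{sys}) of finite order is regular if and only if it is equivalent to a chain
\begin{equation}\label{chain}
u^i_t=K\Big(u^i,\ w+\frac{\epsilon}{2}\sum_{j=1}^N\sgn(i-j)\,s_ju^j_y\Big),\qquad \triangle w=\frac{T+1}{2}\sum_{j=1}^Ns_ju^j_y,
\end{equation}
where $s_j=\pm1$ and $K$ is one of the expressions I--IV, the same for all $i$. In case II the $i$-th equation has $\alpha=\alpha_i$, with $\alpha_1\in\{0,1\}$ and $\alpha_2=\dots=\alpha_N=1$. In cases III and IV one can take all $s_j=1$. Each chain has the Lax pair
\begin{equation}\label{lax}
T\psi=L(u^N)^{s_N}\cdots L(u^1)^{s_1}\psi,\qquad \epsilon\psi_t=H\Big(w-\frac{\epsilon}{2}\sum_j s_ju^j_y\Big)\psi .
\end{equation}
\end{The}

Series I is the master system of \cite{GFNP}, so the theorem says that this system has exactly three companions. In particular, every integrable system of finite order is equivalent to one of order at most three. As in \cite{GFNP}, the inheritance of reductions serves as a necessary condition. The chains are shown to be integrable by their Lax pairs and multi-soliton solutions.

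Our second result answers the question about (\ref{wb}) within the class (\ref{sys}), for all nonzero complex $\omega_j$.

\begin{The}\label{th3}
The waterbag system (\ref{wb}) is the dispersionless limit of a regular system (\ref{sys}), of finite or infinite order, if and only if $\omega_1^2=\dots=\omega_N^2$. Every such deformation is equivalent to a chain of series I.
\end{The}

Theorem \ref{th2} is proved in Section \ref{proof} and Theorem \ref{th3} in Section \ref{secwb}. Section \ref{low} treats systems of low order.

\section{Proof of Theorem \ref{th2}}\label{proof}

The proof has three parts.
\begin{itemize}
\item We define regularity and show that both the chains and the systems inheriting hydrodynamic reductions are regular (Sections \ref{waves}, \ref{sources}).
\item We determine the dispersion relation of a regular system from the interaction of one wave with two long waves (Sections \ref{long}, \ref{disp}).
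\item We determine the resonant interaction of two waves, and show that these data fix the system up to a Miura transformation (Sections \ref{res}, \ref{miura}).
\end{itemize}
Testing integrability on resonant manifolds is an idea of Zakharov and Schulman \cite{ZS}, as are dispersion laws of the form (\ref{pq}) below. The link between perturbation series and solitons goes back to Rosales \cite{Ros}. For the use of symbols in classification problems see \cite{MN}.

\subsection{Multi-wave solutions}\label{waves}

Choose coordinates in which $h=\ell u$ is linear, and replace $w$ by $W=w-\frac{\epsilon}{2}h_y$. Set $\epsilon=1$ by rescaling $x,y,t$; the powers of $\epsilon$ can be restored by counting derivatives. The nonlocality becomes
$$
TW=W+\ell u_y .
$$
Every constant $U=(u,W)$ is a solution, which we call the background. The first equation, linearised about it, has the form $u_t=A(\partial_y)u_y+b(\partial_y)W_y$, where $A(k),b(k)$ are power series. The linear waves are $(r,1)\exp(ky+\Omega t+\kappa x)$, with
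$$
\Omega=k\lambda,\qquad r=(\lambda-A(k))^{-1}b(k),\qquad e^{\kappa}=Z(k,\lambda):=1+k\,\ell r,\qquad \kappa=k\mu(\lambda)+O(k^2).
$$
Let $\chi(k,\lambda)=\det(\lambda-A(k))$. Since $\mu$ has degree $N$, the vector $b(0)$ is cyclic for $A(0)$. Hence
\begin{equation}\label{basis}
\text{the components of }\chi\cdot(r,1)\text{ form a }\CC[[k]]\text{-basis of the polynomials in }\lambda\text{ of degree}\le N .
\end{equation}
In particular, the vectors $X(\lambda)=(r,1)|_{k=0}$ span the tangent space.

Take $n$ waves $e_i=\eta_i\exp(k_iy+\Omega_it+\kappa_ix)$ with commuting amplitudes, $\eta_i^2=0$. A subscript $i$ means evaluation at $(k_i,\lambda_i)$. For a set of indices $I$ put $e_I=\prod_{i\in I}e_i$, $k_I=\sum_{i\in I}k_i$ and $\lambda_I=\sum_{i\in I}\Omega_i/k_I$. We look for a solution
$$
U+\sum_{I\ne\emptyset}U_Ie_I,\qquad U_I=(u_I,W_I),\qquad U_i=(r_i,1).
$$
For $|I|\ge2$ the coefficient of $e_I$ gives
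\begin{equation}\label{rec}
k_I(\lambda_I-A(k_I))u_I-k_Ib(k_I)W_I=J_I,\qquad \Big(\prod_{i\in I}Z_i-1\Big)W_I=k_I\,\ell u_I .
\end{equation}
Here $J_I$ is a sum over the partitions of $I$ into at least two blocks. Each term is multilinear in the coefficients $U_{I'}$ of the blocks $I'$, and its own coefficients are power series in $k$ without constant term. The determinant of (\ref{rec}), multiplied by $\prod_{i\in I}\chi_i$, is
$$
\Delta_I=k_I^N\chi(k_I,\lambda_I)\Big(\prod_{i\in I}Z_i-Z(k_I,\lambda_I)\Big)\prod_{i\in I}\chi_i\ \in\ \CC[[k]][\lambda].
$$
Its lowest homogeneous part in $k$ is
\begin{equation}\label{D0}
\Delta^0_I=k_I^N\chi(0,\lambda_I)\Big(\sum_{i\in I}k_i\mu(\lambda_i)-k_I\mu(\lambda_I)\Big)\prod_{i\in I}\chi(0,\lambda_i),
\end{equation}
which is nonzero because $\mu$ is not affine. So the $U_I$ are uniquely determined. Each is a series of rational functions of $(k,\lambda)$, homogeneous in $k$ of degrees $0,1,2,\dots$.

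\medskip
\noindent{\bf Definition.} The system is \emph{regular} if all homogeneous parts of all $U_I$ are Laurent polynomials in the $k_i$, with coefficients rational in the $\lambda_i$.
\medskip

Regularity is preserved by equivalence. Indeed, a Miura transformation replaces the $U_I$ by polynomials in the $U_{I'}$ with power series coefficients, and the normalisation $W_i=1$ is restored by multiplying the amplitudes by units.

\begin{Lem}\label{denom}
Let the system be regular, and let the products below run over $i\in I$.

(a) Every homogeneous part of $U_I$ is bounded when one $\lambda_i$ tends to infinity.

(b) $W_I\prod k_i$ and $u_I\prod k_i\chi_i$ are power series in $k$ whose coefficients are polynomials in $\lambda_i$ and $(\lambda_i-\lambda_j)^{-1}$.

(c) Suppose that $\Delta_{12}$ has a factor $\Pi_{12}=(\lambda_1-\lambda_2)^2+O(k)$ in $\CC[[k]][\lambda]$. Then the series in (b), multiplied by $\prod_{i<j}\Pi_{ij}$, belong to $\CC[[k]][\lambda]$.
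\end{Lem}

\begin{proof}
(a) As $\lambda_i\to\infty$, the homogeneous parts of $(\lambda_I-A(k_I))^{-1}$ tend to zero. Those of $\prod Z_j-Z(k_I,\lambda_I)$ are bounded, and the lowest one tends to $\sum_{j\ne i}k_j\mu(\lambda_j)\neq0$. Now use (\ref{rec}) and induction on $|I|$.

(b), (c) We first examine the factors of $\Delta^0_I$. Setting $k_i=0$ gives $\chi(0,\lambda_i)\Delta^0_{I\setminus i}$, which is nonzero for $|I|\ge3$. For $|I|=2$ the whole of $\Delta_{12}$ is divisible by $k_1k_2$. The coefficient of $k_2$ in the bracket in (\ref{D0}) is then
$\mu(\lambda_2)-\mu(\lambda_1)-(\lambda_2-\lambda_1)\mu'(\lambda_1)$, which vanishes to order exactly two at $\lambda_1=\lambda_2$.

Next, fix values $\lambda_i$ that are not all equal. If none is a pole of $\mu$, then $\Delta^0_I$ is a nonzero polynomial in $k$, since $\mu$ is not affine. The same holds if exactly one is a pole, since only one term of (\ref{D0}) survives. The remaining values have codimension at least two, apart from $\lambda_1=\lambda_2$ for $|I|=2$. Therefore the polynomials
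$$
\Delta_I^0\quad(|I|\ge3),\qquad \Delta^0_{12}/\big(k_1k_2(\lambda_1-\lambda_2)^2\big)
$$
have no factor $k_i$ and no nonconstant factor depending on $\lambda$ alone.

Let $\Delta\in\CC[\lambda][[k]]$ have a lowest part with this property, and let $Y$ be a series of Laurent polynomials in $k$ over $\CC(\lambda)$. If $\Delta Y\in\CC[\lambda][[k]]$, then $Y\in\CC[\lambda][[k]]$, by unique factorisation and induction on the degree. The same is true with the $\lambda_i-\lambda_j$ inverted. Apply this to Cramer's formulae for (\ref{rec}). For $|I|=2$ they show that $\Delta_{12}W_{12}$ and $\Delta_{12}\chi_1\chi_2u_{12}$ have no denominators. For $|I|\ge3$ they show, by induction, that the expressions in the lemma lie in the required ring after multiplication by $\Delta_I$. This proves (b), and (c) with $\CC[\lambda][[k]]$ in place of $\CC[[k]][\lambda]$. The degrees in $\lambda$ are bounded by (a).
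\end{proof}

\subsection{Two sources of regular systems}\label{sources}

\begin{Lem}\label{red}
A non-degenerate system that inherits hydrodynamic reductions is regular.
\end{Lem}

\begin{proof}
Take a deformed $n$-phase reduction with generic speeds at the base point. In particular, no three of the points $(\lambda^i,\mu(\lambda^i))$ are collinear. The symbols of the two linearised flows commute, and can be diagonalised together over $\CC[[k]]$. Let their eigenvalues be $k\lambda^i(k)$ and $k\mu^i(k)$.

We construct a joint solution $R+\sum R_Ie_I$ of the two flows, with $e_i$ on the $i$-th branch. We claim that each $R_I$ is a Laurent series, meaning a power series in $k$ divided by a monomial. The $l$-th component of $R_I$ has to satisfy
$$
E\,R^l_I=J,\quad E'R^l_I=J',\qquad E=\sum_{i\in I}k_i\big(\lambda^i(k_i)-\lambda^l(k_I)\big),\quad E'=\sum_{i\in I}k_i\big(\mu^i(k_i)-\mu^l(k_I)\big),
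$$
where $J,J'$ are Laurent series by induction. Commutativity of the flows gives $E'J=EJ'$. If $I=\{l,j\}$, then $E$ is $k_j$ times a unit. Otherwise the linear parts of $E$ and $E'$ are independent, and that of $E$ involves at least two variables. Then $E$ is a prime of $\CC[[k]]$ dividing neither $E'$ nor any $k_i$, so it divides $J$. In both cases $J/E$ is a Laurent series solving both equations.

Substitute this solution into the deformed functions $U(R)$ and normalise the amplitudes, using $\partial w/\partial R^i\ne0$. By uniqueness we obtain the multi-wave solution with $\lambda_i=\lambda^i(k_i)$.

Suppose now that some homogeneous part of $U_I$ is not a Laurent polynomial, and take the lowest such part. The substitution $\lambda_i=\lambda^i(0)+O(k_i)$ adds to its value at $\lambda^i(0)$ only derivatives of lower parts, multiplied by monomials. Hence this value is a Laurent polynomial for generic $\lambda^i(0)$, a contradiction.
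\end{proof}

\begin{Lem}\label{models}
The chains (\ref{chain}) have the Lax pairs (\ref{lax}) and are regular. Their linear waves are
\begin{equation}\label{modeldisp}
k=p-q,\qquad \Omega=F(p)-F(q),\qquad Z=\frac{G(p)}{G(q)},\qquad G=\prod_j G_{a_j}^{s_j},
\end{equation}
where $a_j$ is the value of $a$ in the table at $u=u^j$.
\end{Lem}

\begin{proof}
Put $W^{(i)}=W+\sum_{j\le i}s_ju^j_y$. The chain reads
\begin{equation}\label{tele}
u^i_t=K\big(u^i,\tfrac12(W^{(i-1)}+W^{(i)})\big),\qquad TW^{(0)}=W^{(N)} .
\end{equation}
By (\ref{LH}), the operator $L_i=L(u^i)^{s_i}$ satisfies $(L_i)_t=H(W^{(i)})L_i-L_iH(W^{(i-1)})$. These relations telescope and give (\ref{lax}).

For regularity we use the classical soliton solutions of the KP, modified KP, BKP and CKP hierarchies \cite{JM,DJKM}. Write the background as $u_\circ,W_\circ$, and let $e_i$ be given by (\ref{modeldisp}) with parameters $p_i,q_i$. In cases I and II put
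$$
\tau=\sum_Ie_I\prod_{i<j\in I}\mathcal A_{ij},\qquad \mathcal A_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)} .
$$
In case III multiply $\mathcal A_{ij}$ by $\frac{(p_i+q_j)(q_i+p_j)}{(p_i+p_j)(q_i+q_j)}$. In case IV use the unmodified formula with $2n$ solitons $(p_i,q_i)$, $(-q_i,-p_i)$, both members of a pair carrying the same $e_i$. For a rational function $f(p)$, the superscript $f$ denotes the substitution $e\to e\,f(p)/f(q)$ in every soliton $(p,q)$. Define
$$
\begin{array}{lll}
W=W_\circ+\varrho\,(\log\tau)_{yy},\quad & u=u_\circ+\varrho\,\big(\log(\tau^{G_a}/\tau)\big)_y, & \varrho=1,\frac12,\frac14\ \text{ in cases I, III, IV},\\[1.5mm]
W=W_\circ+\big(\log(\tau^{p}/\tau)\big)_y,\quad & u=u_\circ+\log\big(\tau\tau^{pG_a}/(\tau^p\tau^{G_a})\big)\quad & \text{in case II}.
\end{array}
$$
Clearly $W^{G_a}=W+u_y$.

We need two standard facts. First, $\Psi_t=H(W)\Psi$, where $\Psi e^{-ay-F(a)t}$ equals $\tau^{G_a}/\tau$ in cases I and III, $\tau^{G_a}/\tau^p$ in case II, and $\tau^{p-a}/\tau$ in case IV. Second, the differential Fay identity \cite{AvM} gives $\Psi_y/\Psi=\alpha e^u$ in case II, and $2a\Psi^2=\Theta_y$ with $\Theta=e^{2ay+2F(a)t}\tau^{G_a}/\tau$ in case IV. In the latter case it follows that
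$$
\Theta_t=\tfrac1{12}\big(\Theta_{yyy}-\tfrac34\Theta_{yy}^2/\Theta_y\big)+W\Theta_y .
$$
Thus in the four cases $u=\Psi_y/\Psi$, $\alpha e^u=\Psi_y/\Psi$, $2u=\Psi_y/\Psi$ and $4u=\Theta_y/\Theta$. Differentiating in $t$ gives $u_t=K(u,W+\frac12u_y)$ in each case. For $\alpha=0$ this follows by continuity.

Now define $\tau_{(0)}=\tau$, and obtain $\tau_{(i)}$ from $\tau_{(i-1)}$ by the substitution $G_{a_i}^{s_i}$. Build $u^i$, with $a=a_i$, from $\tau_{(i-1)}$ if $s_i=1$ and from $\tau_{(i)}$ if $s_i=-1$. This solves (\ref{tele}). The interaction coefficients and the multipliers $f(p)/f(q)$ are power series in $k$. The coefficient of $e_i$ in $W$ is $k_i^2$ times a unit. So the normalised $U_I$ are Laurent series.
\end{proof}

From now on the system is assumed non-degenerate and regular.

\subsection{The long wave limit}\label{long}

Add a wave with index $0$ and parameters $(k_0,\zeta)$. By Lemma \ref{denom} we can define $\phi$ and $\gamma$ by
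$$
W_{0i}=\phi_i/k_0+\gamma_i+O(k_0).
$$
They depend on $k_i,\lambda_i,\zeta$ and $U$. Let $\DD_\zeta=\partial_k+k^{-1}(\zeta-\lambda)\partial_\lambda$, so that $\DD_\zeta k=1$ and $\DD_\zeta\Omega=\zeta$. Put
$$
\nabla=X(\zeta)+\sum_i\phi_i\,\DD_\zeta^{(i)},
$$
where $X(\zeta)$ acts on the background and $\DD^{(i)}_\zeta$ acts on $(k_i,\lambda_i)$.

\begin{Lem}\label{soft}
We have $\nabla\kappa_i=\mu(\zeta)\phi_i$ and, for $0\notin I$,
\begin{equation}\label{softeq}
U_{0I}=\frac{1}{k_0}\sum_{i\in I}\phi_i\,U_I+\Big(\nabla+\sum_{i\in I}\gamma_i\Big)U_I+O(k_0).
\end{equation}
\end{Lem}

\begin{proof}
The residue of $U_{0i}$ at $k_0=0$ solves the homogeneous system (\ref{rec}), so it equals $\phi_iU_i$. Replace $\eta_i$ by $\eta_i(1-\eta_0\phi_i/k_0)$, and expand $e_0=\eta_0(1+k_0\vartheta+\dots)$, where $\vartheta=y+\zeta t+\mu(\zeta)x$. The coefficient of $e_I$ becomes $U_I+\eta_0Y_I$, where $Y_I$ is a Laurent series in $k_0$ with coefficients polynomial in $x,y,t$.

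For $|I|\le1$ the series $Y_I$ has no pole. For $|I|\ge2$ it is determined by the terms with smaller $I$ through a linear system with constant coefficients. That system is invertible on polynomials, because $\Delta_I\neq0$. Hence no $Y_I$ has a pole, and we may set $k_0=0$.

The limit has background $U+\eta_0X(\zeta)$. Its $i$-th linear wave has amplitude $\eta_i(1+\eta_0\gamma_i)$ and wave vector $(k_i,\Omega_i,\kappa_i)+\eta_0\phi_i(1,\zeta,\mu(\zeta))$. This proves the first claim. By the same uniqueness, the limit is the multi-wave solution with these data. Comparing the coefficients of $\eta_0e_I$ at $x=y=t=0$ gives (\ref{softeq}).
\end{proof}

We draw three consequences.

\medskip
\noindent{\bf (i) $W_I$ does not depend on $u$.} By Lemma \ref{denom}(b), $W_{0I}$, $\phi_i$ and $\gamma_i$ have no poles at the roots of $\chi(0,\zeta)$. By (\ref{softeq}), neither does $r(0,\zeta)\cdot\partial_uW_I$. This expression vanishes at $\zeta=\infty$, so it is zero, and (\ref{basis}) gives $\partial_uW_I=0$.

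\medskip
\noindent{\bf (ii) The leading term of $\phi$.} The first claim of Lemma \ref{soft} says that
\begin{equation}\label{phi}
\phi=\frac{X(\zeta)\kappa}{\mu(\zeta)-\DD_\zeta\kappa}.
\end{equation}
So every coefficient of $\phi$, as a series in $k$, vanishes when $\lambda\to\infty$ and when $\zeta\to\infty$. By Lemma \ref{denom}(b) its only poles are at $\lambda=\zeta$. Write $\phi=k\Gamma+O(k^2)$. Then $(\zeta-\lambda)^2\Gamma$ is a polynomial of degree at most one in each variable, that is,
\begin{equation}\label{Gamma}
\Gamma(\lambda,\zeta)=\frac{X(\zeta)\mu(\lambda)}{\mu(\zeta)-\mu(\lambda)-(\zeta-\lambda)\mu'(\lambda)}=\frac{Q(\lambda)}{(\zeta-\lambda)^2}+\frac{P(\lambda)}{\zeta-\lambda},
\end{equation}
with $Q=c\lambda^2+Q_1\lambda+Q_0$ and $P=c\lambda+P_0$. Non-degeneracy gives $Q=2X(\lambda)\mu(\lambda)/\mu''(\lambda)\not\equiv0$.

By the second equation in (\ref{rec}), the part of $W_{12}$ of degree zero is divisible by $k_1+k_2$. Hence it equals
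\begin{equation}\label{W0}
(k_1+k_2)\big(\Gamma(\lambda_1,\lambda_2)/k_2+\Gamma(\lambda_2,\lambda_1)/k_1\big).
\end{equation}
In particular, $\gamma=\Gamma(\lambda,\zeta)+\Gamma(\zeta,\lambda)+O(k)$.

\medskip
\noindent{\bf (iii) An equation for $\phi$.} Let $\lambda_2=\xi$, and write $\phi(\zeta)$ for $\phi(k_1,\lambda_1;\zeta)$. Put $f(\xi,\zeta)=(\zeta-\xi)\Gamma(\xi,\zeta)$. We compute the coefficient of $k_0^0k_2^{-1}$ in $W_{012}$ in two ways. Applying (\ref{softeq}) to the wave $0$ gives
$$
\nabla\phi(\xi)+f(\xi,\zeta)\phi'(\xi)+\big(\gamma_1+\Gamma(\zeta,\xi)\big)\phi(\xi),
$$
where $\nabla$ now acts on $U,k_1,\lambda_1$ only. Applying it to the wave $2$ gives $\gamma_1\phi(\xi)+\Gamma(\zeta,\xi)\phi(\zeta)$. Therefore
\begin{equation}\label{flat}
\nabla\phi(\xi)+f(\xi,\zeta)\phi'(\xi)=\Gamma(\zeta,\xi)\big(\phi(\zeta)-\phi(\xi)\big).
\end{equation}
This is a dispersive counterpart of the Gibbons--Tsarev equations \cite{GT}.

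\subsection{The dispersion relation}\label{disp}

\begin{Lem}\label{transl}
There are functions $\Lambda(p),\rho(p)$, also depending on $U$, such that
\begin{equation}\label{ode}
\rho'=P(\Lambda),\qquad \rho\Lambda'=Q(\Lambda),
\end{equation}
and the linear waves can be parametrised by
\begin{equation}\label{pq}
k=p-q,\qquad \Omega=\int_q^p\Lambda,\qquad \kappa=\int_q^p\mu(\Lambda),\qquad \phi=v(p)-v(q),\quad v:=\frac{\rho}{\zeta-\Lambda}.
\end{equation}
If the system has finite order, then $\Lambda$ is algebraic.
\end{Lem}

\begin{proof}
The expression $\chi(0,\zeta)(\mu(\zeta)-\DD_\zeta\kappa)$ is a polynomial in $\zeta$ over $\CC(\lambda)[[k]]$ whose leading coefficient is a unit. At $k=0$ it has the double root $\zeta=\lambda$. By Hensel's lemma it has a factor $(\zeta-\nu_+)(\zeta-\nu_-)=(\zeta-\lambda)^2+O(k)$. The roots $\nu_\pm$ are series in $k^{1/2}$ with coefficients algebraic in $\lambda$.

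Consider the coefficients of $(\zeta-\nu_+)(\zeta-\nu_-)\phi$. They have no pole at $\zeta=\lambda$ by (\ref{phi}), and no other poles by (ii). So this expression is linear in $\zeta$. Its value at $\zeta=\nu_\pm$ begins with $kQ(\lambda)\ne0$. Thus $\phi$ is a rational function of $\zeta$ of degree two, with poles $\nu_\pm$. The most singular term of (\ref{flat}) at $\xi=\nu_\pm$ gives
\begin{equation}\label{nu}
\nabla\nu_\pm=\frac{Q(\nu_\pm)}{\zeta-\nu_\pm}+P(\nu_\pm).
\end{equation}
Let $\DD_\pm$ be $\DD_\zeta$ at $\zeta=\nu_\pm$. If a series begins with $\sigma(\lambda)k^m$, $m\neq0$, then its image under $\DD_\pm$ begins with $m\sigma k^{m-1}$. Hence

\smallskip
\centerline{$(*)$\quad a series annihilated by $\DD_+$ or $\DD_-$ is zero or begins with $k^0$.}
\smallskip

Suppose that $\nu_+=\nu_-=\nu$. The left side of (\ref{nu}) cannot have a double pole in $\zeta$, so $\DD_+\nu=0$. If $\nu-\lambda$ began with $\sigma k^m$, then $\DD_+\nu$ would begin with $(m+1)\sigma k^{m-1}$. So $\nu=\lambda$. As $\nu$ is a root of $\mu(\zeta)-\DD_\zeta\kappa$, we get $\partial_k\kappa=\mu(\lambda)$ and $\partial_\lambda\log Z=k\mu'(\lambda)$. This is impossible, because $Z$ is rational in $\lambda$ while $\mu'$ has multiple poles.

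So $\nu_+\ne\nu_-$, and $\phi=\rho_+/(\zeta-\nu_+)-\rho_-/(\zeta-\nu_-)$. The simple pole of (\ref{flat}) at $\xi=\nu_\pm$ gives
\begin{equation}\label{rho}
\nabla\log\rho_\pm=f_\xi(\nu_\pm,\zeta)-\Gamma(\zeta,\nu_\pm)=\frac{P(\nu_\pm)}{\zeta-\nu_\pm}+c .
\end{equation}
Taking residues of (\ref{nu}) and (\ref{rho}) at $\zeta=\nu_+$ and $\zeta=\nu_-$, we find
$$
\DD_\mp\nu_\pm=\DD_\mp\rho_\pm=0,\qquad \pm\rho_\pm\DD_\pm\nu_\pm=Q(\nu_\pm),\qquad \pm\DD_\pm\rho_\pm=P(\nu_\pm).
$$
By $(*)$ both $\rho_\pm$ begin with $k^0$. They have the same leading term $\rho(\lambda)$, since $\phi=O(k)$. Applying $(*)$ to $\rho_\pm-\rho(\nu_\pm)$ gives $\rho_\pm=\rho(\nu_\pm)$. It follows that $d\log\rho=P\,d\lambda/Q$.

Define $p(\lambda)$ by $dp=\rho\,d\lambda/Q$, let $\Lambda$ be the inverse function, and regard $\rho$ as a function of $p$. This gives (\ref{ode}). For $p=p(\nu_+)$ and $q=p(\nu_-)$ we have $\DD_+=\partial_p$ and $\DD_-=-\partial_q$. Now (\ref{pq}) follows from $\DD_\pm k=1$, $\DD_\pm\Omega=\nu_\pm$ and $\DD_\pm\kappa=\mu(\nu_\pm)$.

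For a system of finite order, $Z$ is rational in $(k,\lambda)$, so $\nu_\pm$ are algebraic functions of $(k,\lambda)$. They are functionally independent. Hence $k=p(\nu_+)-p(\nu_-)$ is algebraic in $\nu_\pm$, and $p(\lambda)$ is algebraic.
\end{proof}

\begin{Lem}\label{three}
Suppose that the system has finite order, or that $P=0$ and $Q_1=0$. After rescalings, a translation of $W$ and a Galilean transformation, $\Lambda=F_p$ and $\rho=F_W$, where $F$ is one of the three functions in the table. Moreover, $\nabla p=v(p)$ and $\nabla q=v(q)$.
\end{Lem}

\begin{proof}
Let the order be finite. If $c\ne0$, then $\rho$ grows like $\lambda$ at infinity, and $p(\lambda)$ has a logarithmic singularity there. So $c=0$, and $P$ is independent of $\lambda$. If exactly one of $P,Q_1$ vanishes, then (\ref{ode}) makes $\Lambda$ exponential or logarithmic, which is also excluded. After a shift of $p$, two possibilities remain:
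$$
P=Q_1=0,\quad \Lambda=c_1p,\quad \rho'=0;\qquad\text{or}\qquad \rho=Pp,\quad \Lambda=c_1p^d+c_0,\quad d=Q_1/P\ne0 .
$$
In the first case we put $d=1$.

We claim that $d\in\{1,2\}$. Since $v'=\Gamma(\Lambda,\zeta)$ and $\lambda$ is the mean value of $\Lambda$ on $[q,p]$, Taylor's formula gives
$$
\phi=k\,\Gamma+\frac{k^3}{24}\,\Lambda'^2\,\Gamma_{\lambda\lambda}+O(k^4),\qquad \Gamma_{\lambda\lambda}=\frac{6Q(\zeta)}{(\lambda-\zeta)^4}+\frac{2P(d-1)}{(\lambda-\zeta)^3}.
$$
Here $\Lambda'^2$ is a nonzero multiple of $(\lambda-c_0)^{2-2/d}$. Let $d\neq1$. By (ii), the coefficient of $k^3$ is rational and vanishes at $\lambda=\infty$. So $2-2/d$ is an integer less than $3$. It cannot equal $2$, hence it is at most $1$, and $d>0$. Then $\Gamma_{\lambda\lambda}(c_0,\zeta)=2P(2d+1)/(\zeta-c_0)^3\ne0$. There is no pole at $\lambda=c_0$, so $2-2/d\ge0$. This forces $d=2$.

It remains to find the dependence on $U$. Write $X=X(\zeta)$. By (\ref{nu}),
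$$
\nabla p=v(p)+\delta(p),\qquad \nabla q=v(q)+\delta(q),\qquad \delta=(P-X\Lambda)/\Lambda' .
$$
Since $\nabla k=\phi$, the function $\delta$ does not depend on $p$. Equation (\ref{rho}) becomes $X\rho+P\delta=0$. In the first case $\delta=-p\,Xc_1/c_1$, so $\delta=Xc_1=X\rho=0$. In the second case $p\,XP+P\delta=0$, so $\delta=XP=0$, and then $Xc_1=0$, $Xc_0=P$. The vectors $X(\zeta)$ span the tangent space and $XW=1$. Hence $c_1,\rho$ are constants in the first case, and $c_1,P,c_0-PW$ are constants in the second. The listed transformations normalise them.
\end{proof}

\begin{Lem}\label{quant}
In the situation of Lemma \ref{three}, all finite poles of $m(p)=\mu(\Lambda(p))$ are simple, with residues $\pm1$. After a point transformation, the system has the same dispersionless limit and the same functions $Z,\chi,\phi$ as one of the chains (\ref{chain}).
\end{Lem}

\begin{proof}
For fixed $k$, the speed $\lambda$ is a polynomial in $q$ of degree $d$. So $Z$ is a rational function of $q$ over $\CC((k))$, with $2dN$ zeros and poles counted with multiplicity. By (\ref{pq}),
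$$
\partial_q\log Z=m(q+k)-m(q).
$$
The two terms on the right have no common pole. Each has $dN$ poles, counted with multiplicity. The left side has only simple poles, with integer residues whose absolute values add up to $2dN$. This proves the first claim.

For $d=2$ the function $m$ is even, so its poles form pairs $\pm a_j\ne0$ with opposite residues; let $a_j$ have residue $1$. As $m(\infty)=0$, in all cases $m=G'/G$ with $G$ as in (\ref{modeldisp}) and with distinct $a_j(U)$. Thus (\ref{modeldisp}) holds.

The right side of $\nabla\kappa=\mu(\zeta)(v(p)-v(q))$ has no pole at $p=a_j$. Hence $X(\zeta)a_j=v(a_j)$. Define $u^j$ from $a_j$ by the last column of the table, with $\alpha_j=1$ in case II. For the three functions $F$ we obtain
\begin{equation}\label{Xu}
X(\zeta)u^j=\frac{1}{\zeta-u^j},\qquad \frac{1}{\zeta-W-\alpha_je^{u^j}},\qquad \frac{u^j}{\zeta-W-(u^j)^2},
\end{equation}
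respectively. The identity $m=G'/G$ says that $\mu(\zeta)$ is the sum of these fractions with coefficients $s_j$. Since $X(\zeta)h=\mu(\zeta)$, we get $h=\sum s_ju^j$ up to a constant.

In case II one of the $a_j$, say $a_1$, may vanish identically. Then we define $u^1$ by $h=\sum s_ju^j$, and (\ref{Xu}) holds with $\alpha_1=0$.

Letting $\zeta\to\infty$ in (\ref{Xu}) shows that the $u^j$ do not depend on $W$. They are coordinates, because the $N$ fractions are linearly independent. Formula (\ref{Xu}) determines $A$ and $b$, and agrees with (\ref{chain}). Finally, $\chi$ is the denominator of $Z$, and $\phi$ is given by (\ref{phi}).
\end{proof}

\subsection{Resonance of two waves}\label{res}

Put
$$
\Pi_{12}=(p_1-q_2)(q_1-p_2)\Big(\tfrac1{16}(p_1+p_2)(q_1+q_2)\Big)^{d-1}.
$$
For $d=1$ this equals $(\lambda_1-\lambda_2)^2-\frac14(k_1+k_2)^2$. For $d=2$ we use $(p_i+q_i)^2=16(\lambda_i-W)-\frac13k_i^2$. In both cases $\Pi_{12}=(\lambda_1-\lambda_2)^2+O(k)$ is a monic quadratic polynomial in each $\lambda_i$. Its two roots in $\lambda_2$ are given by $q_1=p_2$ and by $p_1=q_2$.

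If $q_1=p_2$, then by (\ref{modeldisp}) the product $e_1e_2$ is itself a linear wave. It has parameters $(p_1,q_2)$, and we label it by $*$. The other root is symmetric. So $\Pi_{12}$ divides $\Delta_{12}$, and Lemma \ref{denom}(c) applies.

Let $\Res$ denote multiplication by $q_1-p_2$ followed by restriction to $q_1=p_2$, and let $C=\Res W_{12}$. Then
\begin{equation}\label{reseq}
\Res U_{12I}=C\,U_{*I}.
\end{equation}
For $I=\emptyset$ this holds because the residue solves the homogeneous system (\ref{rec}). In general, only the terms of $J_{12I}$ with $1$ and $2$ in the same block have a pole. By induction their residue is $CJ_{*I}$, and (\ref{reseq}) follows since $\Delta_{*I}\neq0$.

\begin{Lem}\label{cocycle}
One of the chains provided by Lemma \ref{quant} has a residue $\bar C$ such that
$$
C=\frac{g(k_1+k_2)}{g(k_1)g(k_2)}\,\bar C
$$
for some power series $g=1+O(k^2)$ whose coefficients depend on $W$ only.
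\end{Lem}

\begin{proof}
Take three waves $(p_i,q_i)=(z_{i-1},z_i)$. Write $C_{012}$ for the residue of the pair $(z_0,z_1),(z_1,z_2)$, and similarly for other triples. By Lemma \ref{denom}(c), the residues of $W_{123}$ at $q_1=p_2$ and at $q_2=p_3$ can be taken in either order. By (\ref{reseq}),
$$
C_{012}C_{023}=C_{123}C_{013}.
$$
Let $M_{012}\in\CC[[k_1,k_2]][z_1]$ be the restriction of $k_1k_2\Pi_{12}W_{12}$ to $q_1=p_2$. By (\ref{W0}) its lowest part is $(k_1+k_2)^2Q(\Lambda(z_1))$. The last identity becomes
$$
(k_2+k_3)^2(z_1+z_3)^{d-1}M_{012}M_{023}=(k_1+k_2)^2(z_0+z_2)^{d-1}M_{123}M_{013}.
$$
The lowest part of $M_{023}$ is not divisible by $k_1+k_2$. Hence $M_{012}=(k_1+k_2)^2B_{012}$, where $B_{012}\in\CC[[k_1,k_2]][z_1]$ and
\begin{equation}\label{B}
(z_1+z_3)^{d-1}B_{012}B_{023}=(z_0+z_2)^{d-1}B_{123}B_{013}.
\end{equation}

\emph{The leading coefficient.} The coefficient $\beta(k_1,k_2)$ of the highest power of $z_1$ in $B_{012}$ satisfies
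\begin{equation}\label{beta}
\beta(k_1,k_2)\beta(k_1+k_2,k_3)=\beta(k_2,k_3)\beta(k_1,k_2+k_3).
\end{equation}
So does its lowest homogeneous part. A linear factor of this part involving both $k_1$ and $k_2$ could not occur on the right side. The part is therefore a monomial, and (\ref{beta}) then forces it to be constant. Thus $\beta$ is a unit, and $B_{012}$ has the same degree in $z_1$ as $Q(\Lambda(z_1))$. This degree is $0$, $1$, $2$ for the three functions $F$.

Setting $k_2=k_3=0$ or $k_1=k_2=0$ in (\ref{beta}) gives $\beta(k,0)=\beta(0,k)=\beta(0,0)$. Take the logarithmic derivative of (\ref{beta}) in $k_3$ at $k_3=0$, and integrate in $k_2$. We obtain
$$
\beta(k_1,k_2)=\beta(0,0)\frac{g(k_1+k_2)}{g(k_1)g(k_2)},\qquad \log g(k)=\int_0^k(\partial_2\log\beta)(k',0)\,dk'=O(k^2).
$$
By (i), $g$ does not depend on $u$.

\emph{The monic part.} The polynomial $\hat B=B/\beta$ also satisfies (\ref{B}). In case I it equals $1$. At $k_2=0$ we have $k_1k_2\Pi_{12}W_{12}=k_1(\lambda_2-\nu_+)(\lambda_2-\nu_-)\phi$. Together with the symmetric formula this gives
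$$
B_{012}|_{k_2=0}=\rho(z_1)\frac{\Lambda(z_0)-\Lambda(z_1)}{k_1},\qquad B_{012}|_{k_1=0}=\rho(z_1)\frac{\Lambda(z_1)-\Lambda(z_2)}{k_2}.
$$
These formulae determine $\hat B$ modulo $k_1k_2$. Below, $\sigma(k_1,k_2)$ denotes a series divisible by $k_1k_2$.

In case II we have $\hat B_{012}=z_1+\sigma$, and (\ref{B}) reads
\begin{equation}\label{sigma}
\big(z_1+\sigma(k_1,k_2)\big)\big(z_2+\sigma(k_1+k_2,k_3)\big)=\big(z_2+\sigma(k_2,k_3)\big)\big(z_1+\sigma(k_1,k_2+k_3)\big).
\end{equation}
Since $z_2=z_1-k_2$ and $\sigma=O(k^2)$, the factors are matched by their terms linear in $k$. Thus $\sigma(k_1,k_2)=\sigma(k_1,k_2+k_3)$, and $\sigma=0$.

For $d=2$ we have $\hat B_{012}\equiv\frac12z_1(z_0+z_2)\equiv\frac14(z_0+z_1)(z_1+z_2)$ modulo $k_1k_2$. By (\ref{B}), the prime $z_0+z_2$ divides $\hat B_{012}$ or $\hat B_{023}$.
\begin{itemize}
\item In the first case $\hat B_{012}=\frac12(z_0+z_2)(z_1+\sigma)$. Then (\ref{B}) reduces to (\ref{sigma}), so $\sigma=0$.
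\item In the second case $\hat B_{012}=\frac14(z_0+z_1)(z_1+z_2+\sigma)$. The right side of (\ref{B}) has the factor $z_1+z_2$. The only factor on the left with the same linear terms is $z_1+z_2+\sigma(k_1,k_2)$, so again $\sigma=0$.
\end{itemize}
Both possibilities occur in Lemma \ref{models}. At $q_1=p_2$ the residue of $\mathcal A_{12}$ depends on $k_1,k_2$ only. In case III the additional factor equals $2z_1(z_0+z_2)/((z_0+z_1)(z_1+z_2))$, which gives the first possibility. In case IV the pole comes from $\mathcal A_{12}$ and its mirror image, so $C$ depends on $k_1,k_2$ only, which gives the second.

Choose the chain with the same $\hat B$ as our system. The ratio of their two series $g$ is the required series.
\end{proof}

\subsection{Construction of the Miura transformation}\label{miura}

Bars will refer to the chain chosen in Lemma \ref{cocycle}. We already have $\phi=\bar\phi$. We first rescale the amplitudes of our system so that $C=\bar C$ and $\gamma=\bar\gamma$. From here on $C$ and $\gamma$ denote the coefficients in (\ref{reseq}) and (\ref{softeq}).

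The difference
$$
W_{12}-\frac{g(k_1+k_2)}{g(k_1)g(k_2)}\bar W_{12}
$$
has no pole at either root of $\Pi_{12}$. By Lemma \ref{denom} it is independent of $\lambda_1,\lambda_2$, and by (i) it is independent of $u$. Its coefficient of $k_2^0$ shows that $\gamma-\bar\gamma-\phi\,\partial_k\log g$ depends on $k$ and $W$ only.

Multiply each $\eta_i$ by $g(k_i)$. This replaces $C$ by $\bar C$, and $\gamma$ by $\gamma-\nabla\log g$. So now $\gamma-\bar\gamma$ depends on $k$ and $W$ only.

Next, apply $\Res$ to (\ref{softeq}) with $I=\{1,2\}$. Since $\nabla(q_1-p_2)=v(q_1)-v(p_2)$, we obtain
$$
\gamma_*-\gamma_1-\gamma_2=\nabla\log C-v'(q_1).
$$
The right side is the same for both systems. Hence $\gamma-\bar\gamma$ is additive in $k$, and equals $k\theta'(W)$ for some function $\theta$. Multiplying each $\eta_i$ by $e^{k_i\theta(W)}$ leaves $C$ unchanged and subtracts $k\theta'(W)$ from $\gamma$. Now the two families $U_I$ and $\bar U_I$ have the same $\phi,\gamma,C$.

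Let $\mathcal M$ be a Miura transformation whose $W$-component involves only $W$ and its derivatives. Denote by $U'_I$ the coefficients of $\mathcal M[U+\sum\bar U_Ie_I]$. They satisfy the conclusions of Lemma \ref{denom} and of (i). They also satisfy (\ref{softeq}) and (\ref{reseq}) with the same $\phi,\gamma,C$. This follows from the Leibniz rule and from $\nabla k_I=\sum_{i\in I}\phi_i$.

Suppose that $U'_I=U_I$ for $|I|<n$, on every background. For $n=1$ take $\mathcal M$ to be the identity. Let $Y=U_I-U'_I$ with $I=\{1,\dots,n\}$.
\begin{itemize}
\item By (\ref{softeq}), $Y=O(k_i)$ for every $i$. For $n=1$ this holds because both terms tend to $X(\lambda_1)$.
\item By (\ref{reseq}), $Y$ has no poles at the roots of any $\Pi_{ij}$.
\item By Lemma \ref{denom}, $Y\prod\chi_i$ therefore belongs to $k_1\cdots k_n\,\CC[[k]][\lambda]$, and has degree at most $N$ in each $\lambda_i$.
\end{itemize}
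By (\ref{basis}) for the chain, there is a unique expansion
$$
Y=\sum_{j_1,\dots,j_n=1}^{N+1}S_{j_1\dots j_n}(k_1,\dots,k_n;U)\,\bar U_1^{j_1}\cdots\bar U_n^{j_n},
$$
where the vectors $S$ are power series divisible by $k_1\cdots k_n$. By uniqueness, $S$ is symmetric under simultaneous permutations of the $j$'s and $k$'s. Add to $\mathcal M$ the expression
$$
\frac{1}{n!}\sum S_{j_1\dots j_n}\big(\partial_{y_1},\dots,\partial_{y_n};U(y)\big)\,U^{j_1}(y_1)\cdots U^{j_n}(y_n)\Big|_{y_1=\dots=y_n=y}.
$$
Each of its terms is a product of $n$ derivatives. So it does not change $U'_{I}$ for $|I|<n$, and it adds $Y$ for $|I|=n$. The $W$-component of $Y$ has no poles in $\lambda$ and is bounded, so it depends on $k$ and $W$ only. Thus the new $\mathcal M$ is of the same kind, and the induction continues.

The $n$-th correction is $O(\epsilon^n)$. In the limit we obtain a Miura transformation $\mathcal M$ that takes all multi-wave solutions of the chain to solutions of our system.

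Finally, substitute $U=\mathcal M[\bar U]$ into our system, and eliminate $\bar u_t$ and $T\bar W$ by the equations of the chain. What remains is a series of differential polynomials in $\bar u_y,\bar W_y,\bar W_t$ and their $y$-derivatives, and it vanishes on all multi-wave solutions. Suppose it is nonzero, and let $n$ be the least number of derivative factors in its terms. The coefficient of $e_1\cdots e_n$ is the symmetrised symbol of those terms, evaluated on $n$ linear waves. It is nonzero, because the functions $r^1,\dots,r^N,1,\lambda$ are linearly independent over $\CC((k))$. This contradiction shows that $\mathcal M$ transforms the chain into our system. Together with Lemmas \ref{red} and \ref{models}, this proves Theorem \ref{th2}.\qed

\section{The waterbag system}\label{secwb}

We now prove Theorem \ref{th3}. For system (\ref{wb}),
$$
X(\zeta)=\partial_w+\sum_j\frac{\partial_{u^j}}{\zeta-u^j},\qquad \mu(\lambda)=\sum_j\frac{1}{\omega_j(\lambda-u^j)} .
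$$
The numerator in (\ref{Gamma}) is $\sum_j\omega_j^{-1}(\zeta-u^j)^{-1}(\lambda-u^j)^{-2}$, and the denominator is the same sum multiplied by $(\zeta-\lambda)^2$. So the system is non-degenerate, with $Q=1$ and $P=0$.

Finiteness of the order was used in Section \ref{proof} only to solve (\ref{ode}) in Lemma \ref{three}. Here the second hypothesis of that lemma holds, so the whole argument applies to any regular deformation of (\ref{wb}). The deformation is therefore equivalent to a chain of series I.

Before normalisation we have $\Lambda=c_1p$, and the residues of $\mu(\Lambda(p))$ are $1/(c_1\omega_j)$. By Lemma \ref{quant} they equal $\pm1$. Hence all $\omega_j^2$ coincide.

Conversely, let $\omega_j=s_j\omega$. Rescaling $y$ and $t$ by $\omega$ in series I gives the regular deformation
$$
u^i_t=u^iu^i_y+w_y+\frac{\epsilon}{2}\sum_j\frac{\sgn(i-j)}{\omega_j}u^j_{yy},\qquad \triangle w=\frac{T+1}{2}\sum_j\frac{u^j_y}{\omega_j},
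$$
which is the one found in \cite{GFNP}.\qed

\medskip
In particular, the obstruction observed in \cite{GFNP} for $w_x=(u^1+2u^2)_y$ occurs whenever some ratio $\omega_i/\omega_j$ differs from $\pm1$.

\section{Systems of order two and three}\label{low}

\subsection{Order two}

For every $N$, a non-degenerate regular system (\ref{sys}) that stops at the first power of $\epsilon$ belongs to series I or II. To see this, compute the symbols $A(k)$ and $r$ in the original variables $(u,w)$. Then $Z=(2+k\ell r)/(2-k\ell r)$, so the eigenvalues of $A(k)$ are the roots of $Z=-1$. Point and Miura transformations preserve $Z$, and hence the trace of $A(k)$. For a system of order two this trace is linear in $k$. For series III and IV it contains the term $Nk^2/12$.

For $N=2$, the six systems of \cite[Theorem 2]{GFNP} can be located from the zeros and poles of $e^{S_x}$ in their dispersionless Lax pairs.

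\begin{center}
\begin{tabular}{|l|c|c|l|}\hline
System in \cite{GFNP} & Series & $s_1s_2$ & $\alpha_1$\\ \hline
first & I & $-1$ & \\
fourth, fifth & I & $+1$ & \\
second & II & $-1$ & $0$\\
third & II & $-1$ & $1$\\
sixth & II & $+1$ & $0$ if its parameter vanishes, otherwise $1$\\ \hline
\end{tabular}
\end{center}

\subsection{Order three}

With two components, higher order gives two more systems, those of series III and IV:
\begin{align*}
u_t&=u^2u_y+(uw)_y-\frac{\epsilon}{2}(uv_y)_y+\frac{\epsilon^2}{12}\Big(u_{yy}-\theta\frac{u_y^2}{u}\Big)_y,\\
v_t&=v^2v_y+(vw)_y+\frac{\epsilon}{2}(vu_y)_y+\frac{\epsilon^2}{12}\Big(v_{yy}-\theta\frac{v_y^2}{v}\Big)_y,\qquad \triangle w=\frac{T+1}{2}(u+v)_y,
\end{align*}
where $\theta=0$ or $\theta=\frac34$. Every other non-degenerate integrable two-component system of finite order is equivalent to one of order two. Up to equivalence, this is the third-order classification asked for in \cite{GFNP}.

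\section{Concluding remarks}

Three questions lie outside the results above.
\begin{itemize}
\item The list in \cite{GFNP} is given modulo point transformations, whereas we also allow Miura transformations. One class can contain several systems of order two, as the fourth and fifth systems of \cite{GFNP} show. It would be interesting to describe all such representatives for general $N$.
\item For systems of infinite order, equations (\ref{ode}) have further solutions $\Lambda=F_p$, $\rho=F_W$. Examples are $F=e^p+W$ and $F=e^W\sinh p$, which occur in the Toda-type Lax pairs of \cite{FNR}. Lemma \ref{transl} covers these cases, but we have not classified the corresponding systems.
\item Theorem \ref{th3} concerns the class (\ref{sys}). It says nothing about corrections containing $x$-derivatives, or about regularisations of the $1+1$ dimensional shear flow equations that do not come from this class.
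\end{itemize}

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, A matrix integral solution to two-dimensional $W_p$-gravity, Comm. Math. Phys. {\bf 147} (1992) 25--56.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups for soliton equations IV, Physica D {\bf 4} (1982) 343--365; VI, J. Phys. Soc. Japan {\bf 50} (1981) 3813--3818.

\bibitem{Date} E. Date, M. Jimbo and T. Miwa, Method for generating discrete soliton equations I, II, J. Phys. Soc. Japan {\bf 51} (1982) 4116--4131.

\bibitem{FK} E.V. Ferapontov and K.R. Khusnutdinova, On integrability of (2+1)-dimensional quasilinear systems, Comm. Math. Phys. {\bf 248} (2004) 187--206.

\bibitem{FM} E.V. Ferapontov and A. Moro, Dispersive deformations of hydrodynamic reductions of (2+1)D dispersionless integrable systems, J. Phys. A {\bf 42} (2009) 035211.

\bibitem{FMN} E.V. Ferapontov, A. Moro and V.S. Novikov, Integrable equations in $2+1$ dimensions: deformations of dispersionless limits, arXiv:0903.3586.

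\bibitem{FNR} E.V. Ferapontov, V.S. Novikov and I. Roustemoglou, Towards the classification of integrable differential-difference equations in $2+1$ dimensions, arXiv:1303.3430.

\bibitem{GT} J. Gibbons and S.P. Tsarev, Reductions of the Benney equations, Phys. Lett. A {\bf 211} (1996) 19--24.

\bibitem{GFNP} B. Gormley, E.V. Ferapontov, V.S. Novikov and M.V. Pavlov, Integrable systems of the intermediate long wave type in $2+1$ dimensions, arXiv:2106.09602.

\bibitem{JM} M. Jimbo and T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS {\bf 19} (1983) 943--1001.

\bibitem{MN} A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach, J. Phys. A {\bf 35} (2002) 4775--4790.

\bibitem{Ros} R.R. Rosales, Exact solutions of some nonlinear evolution equations, Stud. Appl. Math. {\bf 59} (1978) 117--151.

\bibitem{ZS} V.E. Zakharov and E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D {\bf 1} (1980) 192--202.

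\end{thebibliography}

\end{document}
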